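\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Sin}{S^{\rm in}}
\newcommand{\Sout}{S^{\rm out}}
\newcommand{\Ploc}{P^{\rm loc}}
\newcommand{\Pext}{P^{\rm ext}}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[KAM circles near a separatrix]{On KAM circles near a non-split separatrix:\\ a proof without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok and Krikorian proved that if a small time-periodic perturbation of a planar Hamiltonian flow does not split a separatrix, then KAM circles covering a set of positive measure accumulate on it. We give a short proof of this theorem. Apart from the classical invariant curve theorem, its main tools are the Morse lemma and Gronwall's inequality, and it yields $C^\infty$ circles under a single smallness condition. We also give a short construction of a Lyapunov unstable non-split separatrix.
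\end{abstract}

\maketitle

\section{Introduction}

By Herman's last geometric theorem \cite{FK}, a smooth Diophantine invariant circle of an area preserving map of the annulus is never isolated: other such circles cover a set of positive measure in each of its neighborhoods. Katok and Krikorian \cite{KK} showed that, in a perturbative situation, the same holds for a separatrix. The aim of this paper is to prove their theorem more simply.

The setting is the following. Let $\omega$ be the standard area form of $\R^2$; the vector field $X$ of a Hamiltonian $H$ is defined by $i_X\omega=-dH$. Let $H_0:\R^2\to\R$ be smooth (that is, $C^\infty$), with $H_0(o)=0$ at the origin $o$. We assume that its vector field $X_0$ has a hyperbolic zero at $o$, with eigenvalues $\pm\lambda$, $\lambda>0$, and an orbit homoclinic to $o$. The union $\Sigma$ of this orbit and $o$ is the \emph{separatrix}. Let $Y(t,\cdot)$ be a smooth symplectic vector field, $1$-periodic in $t$ and tangent to $\Sigma\smallsetminus\{o\}$ for every $t$. We set
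$$X_\e=X_0+\e Y,\qquad f_\e=\phi_\e^{1,0},$$
where $\phi_\e^{t,s}$ is the flow of $X_\e$ from time $s$ to time $t$.

The two branches of $\Sigma$ at $o$ bound one of the four sectors of the saddle. On that side, $\Sigma$ is the Hausdorff limit as $h\to0^+$ of closed orbits $C_h\subset\{|H_0|=h\}$ of $X_0$. For small $h$, the \emph{collar} $U_h=\bigcup_{0<h'<h}C_{h'}$ is an open annulus bounded by $\Sigma$ and $C_h$.

\begin{Main}\label{theo:A}
Let $\tau>2$. There is $\e_0>0$ such that, for $|\e|<\e_0$, every collar of $\Sigma$ contains a set of positive Lebesgue measure covered by smooth KAM circles of $f_\e$ of exponent $\tau$. These circles accumulate on $\Sigma$ for the Hausdorff distance.
\end{Main}

Here a \emph{circle} is a simple closed curve which lies in a collar and is not contractible in it; it is thus isotopic to $\Sigma$ through the collar. A smooth \emph{KAM circle} of exponent $\tau$ is a smoothly embedded invariant circle on which the map is smoothly conjugate to a rotation whose angle $\beta$ is \emph{Diophantine of exponent $\tau$}: for some $\kappa>0$, one has $|\beta-p/q|\geq\kappa q^{-\tau}$ for all integers $p$ and $q\geq1$.

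\begin{rem}
Theorem \ref{theo:A} contains \cite[Theorem A]{KK}, which provides $C^r$ circles for each finite $r$ and $|\e|<\e_r$.
\end{rem}

\begin{rem}
The proof takes place near $\Sigma$ and also applies on the cylinder. Indeed, the closed form $i_Y\omega$ vanishes along $\Sigma$, so $Y$ is Hamiltonian in a neighborhood of $\Sigma$.
\end{rem}

Far from integrable maps the conclusion can fail, as shown in \cite[Theorem B]{KK}. We give a short proof of this too. A separatrix of a diffeomorphism is a loop made of a hyperbolic fixed point and of a stable branch that coincides with an unstable one. We write $\Delta_\Sigma$ for the bounded component of $\R^2\smallsetminus\Sigma$.

\begin{Main}\label{theo:B}
Some smooth symplectic diffeomorphism $f$ of $\R^2$ has a Lyapunov unstable separatrix $\Sigma$ with the following property. There is a neighborhood $W$ of $\Sigma$ in $\Sigma\cup\Delta_\Sigma$ such that $W\smallsetminus\Sigma$ is an annulus containing no non-contractible $f$-invariant simple closed curve.
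\end{Main}

The proof of Theorem \ref{theo:A} in \cite{KK} first makes $f_\e$ integrable near $o$. This takes a Birkhoff normal form and two symplectic Sternberg theorems, one of them with a parameter. A fundamental domain is then glued into an annulus and uniformized, and KAM theory is applied to the rescaled return map. Finally, the iterates of the resulting arcs are shown to form closed curves, on which $f_\e$ is linearized by the Herman--Yoccoz theorem. Recently, Kong and Wang \cite{KW} used the same renormalization to obtain smooth circles under a $C^4$ condition on the transition map along the separatrix. They assume that the map is smoothly and symplectically linearizable at the saddle, which need not hold in Theorem~\ref{theo:A}.

\bigskip\noindent{\it On the proofs of Theorems \ref{theo:A}, \ref{theo:B}.--}
We work with the flow and take a section transverse to $\Sigma$, with time and energy as coordinates. Since the Hamiltonian vanishes on $\Sigma$, it is divisible by $xy$ in Morse coordinates (Section \ref{sec:2}). As a result, the \emph{logarithm} of the energy varies at a speed $O(x+y)$, and the integral of $x+y$ along a passage near $o$ is small however long the passage lasts. Gronwall's inequality then controls this passage in every $C^k$ norm (Section \ref{sec:3}), and no normal form is needed. The section is an annulus from the start, and the return map is exact symplectic and close to a twist (Sections \ref{sec:4} and \ref{sec:5}). Flowing one of its invariant curves back to time $0$ gives, by a single formula, a closed invariant curve of $f_\e$ together with its conjugacy to a rotation (Sections \ref{sec:6} and \ref{sec:7}).

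For Theorem \ref{theo:B} (Section \ref{sec:8}) we follow \cite{KK} in perturbing an integrable map near a point of $\Sigma$ so as to create an orbit that accumulates on $\Sigma$. Our perturbation is chosen so that this orbit is explicit.

Several other ideas are borrowed. The logarithmic twist, its rescaling on exponentially thin annuli and the inversion of the rotation number come from \cite{KK}. The return map in time and energy is the separatrix map of Zaslavsky and Filonenko \cite{ZF}; see \cite{TZ}. Estimating the passage near a saddle directly, without linearizing, is a principle that goes back to Shilnikov \cite{Shi}.

\section{Preliminary reductions}\label{sec:2}

In this section we write the equations near $o$ in a convenient form. Let $\T=\R/\Z$.

Let $F(t,\cdot)$ be the Hamiltonian of $Y(t,\cdot)$ that vanishes at $o$. By tangency, it vanishes on $\Sigma$. So the Hamiltonian $H_\e=H_0+\e F$ of $X_\e$ satisfies:
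\begin{itemize}
\item[(H)] $H_\e(t,z)$ is smooth in $(\e,t,z)$ and $1$-periodic in $t$, vanishes for $z\in\Sigma$, and equals $H_0(z)$ for $\e=0$.
\end{itemize}
We use nothing else about $H_\e$. Cutting it off far from $\Sigma$, we may assume that the flow is complete. A \emph{trajectory} is a curve $t\mapsto(t,\phi_\e^{t,0}(z))$ in $\R\times\R^2$. By (H), the set $\R\times\Sigma$ is a union of trajectories.

\subsection{Factorization of the Hamiltonian}
By the Morse lemma there are coordinates $(x,y)$ near $o$, not necessarily symplectic, in which $H_0=\pm xy$ and the incoming and outgoing branches of $\Sigma$ are the positive $x$-axis and $y$-axis respectively. Changing the signs of both $\omega$ and $H_\e$ does not affect $X_\e$, so we may assume that $H_0=xy$. If $\omega=\rho\,dx\wedge dy$, the equations are
$$\dot x=-\pa_yH_\e/\rho,\qquad \dot y=\pa_xH_\e/\rho,\qquad\text{and}\quad\rho(o)=1/\lambda .$$
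As $H_\e$ vanishes on both positive half-axes, for $x,y\geq0$ we have
$$H_\e=xy\,K_\e,\qquad K_\e(t,x,y)=\int_0^1\!\!\int_0^1(\pa_x\pa_yH_\e)(t,rx,sy)\,dr\,ds .$$
The function $K_\e$ is smooth in all its variables near $o$, and $K_0=1$.

\subsection{Change of time}
For small $\e$, put
$$\bar K_\e=\int_0^1K_\e(s,o)\,ds,\qquad t'=\frac1{\bar K_\e}\int_0^tK_\e(s,o)\,ds.$$
The diffeomorphism $t\mapsto t'$ fixes $0$ and commutes with $t\mapsto t+1$, so taking $t'$ as the time leaves $f_\e$ unchanged. The new Hamiltonian is $\bar K_\e H_\e/K_\e(t,o)$, and it satisfies (H). We may therefore assume that $K_\e(t,o)=\bar K_\e$ \emph{does not depend on $t$}. We set $\lambda_\e=\lambda\bar K_\e=\lambda+O(\e)$.

\subsection{Equations near $o$}
Let $w=yK_\e(t,x,y)$. Since $w=y$ when $\e=0$, for small $\e$ we can use $(t,x,w)$ as coordinates near $\R\times\{o\}$. For $x,w\geq0$ we have $H_\e=xw$. Along a trajectory, $\frac d{dt}H_\e=\pa_tH_\e$. Hence, for $x,w>0$,
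$$\frac d{dt}\ln x=-\frac{K_\e+y\,\pa_yK_\e}{\rho},\qquad \frac d{dt}\ln(xw)=\frac{\pa_tK_\e}{K_\e},$$
the partial derivatives being taken in the variables $(t,x,y)$. The right hand sides are smooth near $o$, where they equal $-\lambda_\e$ and $0$. Thus
\begin{equation}\label{eq:ab}
\frac d{dt}\ln x=-\lambda_\e(1+a),\qquad \frac d{dt}\ln(xw)=-\lambda_\e b,
\end{equation}
where $a$ and $b$ are smooth functions of $(\e,t,x,w)$, periodic in $t$, that \emph{vanish for $x=w=0$}. We fix $\e_1,\delta_0>0$ such that, for $|\e|\leq\e_1$ and $0\leq x,w\leq\delta_0$, all of the above holds, $|a|,|b|\leq1/4$ and $\lambda/2\leq\lambda_\e\leq2\lambda$.

\section{Passage near the hyperbolic point}\label{sec:3}

We now prove the main estimate. For $0<\delta<\delta_0$, consider in $\R\times\R^2$ the box $B=\{0\leq x,w\leq\delta\}$ and its faces
$$\Sin=\{x=\delta,\ 0<w<\delta\},\qquad \Sout=\{w=\delta,\ 0<x<\delta\}.$$
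Where $xw>0$, define the energy $E$ and the variable $v$ by
$$E=xw=\delta^2e^{-\lambda_\e v}.$$
We use $(t,v)\in\R\times\,]0,\infty[$ as coordinates on both faces, and we set
$$\Lambda_c(t,v)=(t+v+c,\ v).$$

\begin{prop}\label{prop:loc}
For each $k\geq1$ there is a constant $M_k$ such that the following holds for all small enough $\delta$ and all $|\e|\leq\e_1$. The trajectory through a point $(t,v)\in\Sin$ with $v\geq2$ runs in the interior of $B$ until it reaches $\Sout$, at a point $\Ploc(t,v)$. On the way, $v$ changes by less than $1$. Moreover,
$$\|\Ploc-\Lambda_0\|_{C^k(\R\times[2,\infty[)}\leq M_k\,\delta .$$
\end{prop}

\begin{proof}
On the part of $B$ where $0<xw<\delta^2$, define coordinates $(\sigma,\theta,v)\in[0,1]\times\R\times\,]0,\infty[$ by
\begin{equation}\label{eq:coord}
t=\theta+\sigma v,\qquad x=\delta e^{-\lambda_\e\sigma v},\qquad w=\delta e^{-\lambda_\e(1-\sigma)v}.
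\end{equation}
Then $\Sin=\{\sigma=0\}$ and $\Sout=\{\sigma=1\}$. Equations \eqref{eq:ab} say that $\frac d{dt}(\sigma v)=1+a$ and $\dot v=b$, so
$$\dot\theta=-a,\qquad v\dot\sigma=1+a-\sigma b\geq1/2 .$$
We can therefore take $\sigma$ as the independent variable:
\begin{equation}\label{eq:ode}
\frac d{d\sigma}(\theta,v)=vR,\qquad R=\frac{(-a,\ b)}{1+a-\sigma b}.
\end{equation}

Consider the class of smooth functions of $(\e,\sigma,t,x,w)$ on the compact set $[-\e_1,\e_1]\times[0,1]\times\T\times[0,\delta_0]^2$ that vanish for $x=w=0$. It contains the components of $R$, and each of its elements is $O(x+w)$. By \eqref{eq:coord}, differentiation in $\theta$ and $v$ at fixed $\sigma$ acts on these functions by
$$\pa_\theta=\pa_t,\qquad \pa_v=\sigma\pa_t-\lambda_\e\sigma\,x\pa_x-\lambda_\e(1-\sigma)\,w\pa_w .$$
These operators preserve the class and do not involve $\delta$. So for $v\geq1$, the vector field $vR$ and its derivatives in $(\theta,v)$ up to order $k$ are bounded by $Cv(x+w)$, with $C$ independent of $\delta$ and $\e$.

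Let $v_0\geq2$. On the strip $|v-v_0|\leq1$ we have $v_0/2\leq v\leq2v_0$, so this bound is at most
$$m(\sigma)=2C\delta v_0\bigl(e^{-\lambda\sigma v_0/4}+e^{-\lambda(1-\sigma)v_0/4}\bigr).$$
The integral of $m$ is small uniformly in $v_0$:
$$\int_0^1m(\sigma)\,d\sigma\leq16\,C\delta/\lambda .$$
For small $\delta$, Gronwall's inequality (Lemma \ref{lem:gronwall}) now shows that the solutions of \eqref{eq:ode} starting on $\{v=v_0\}$ stay inside the strip for $0\leq\sigma\leq1$. It also shows that the solution map $\Phi_1$ from $\sigma=0$ to $\sigma=1$ is $O(\delta)$-close to the identity in $C^k(\R\times[2,\infty[)$. Finally, $t=\theta$ on $\Sin$ and $t=\theta+v$ on $\Sout$. Hence $\Ploc=\Lambda_0\circ\Phi_1$, and $\Lambda_0$ is linear.
\end{proof}

\section{The first return map}\label{sec:4}

The rest of a turn around $\Sigma$ takes a bounded time. We add it to obtain the return map to $\Sin$.

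\begin{prop}\label{prop:return}
Let $k\geq1$ and $\eta>0$. There are $\delta,c,\e_2,v_*>0$ such that, for $|\e|\leq\e_2$, the first return map $P$ of the trajectories to $\Sin$ is a well defined smooth embedding on $\{v\geq v_*\}$, commutes with $t\mapsto t+1$, and has the following properties.
\begin{enumerate}
\item $\|P-\Lambda_c\|_{C^k(\R\times[v_*,\infty[)}\leq\eta$.
\item The form $P^*(E\,dt)-E\,dt$ is exact on $\T\times[v_*,\infty[$.
\item The piece of trajectory from $(t,v)$ to $P(t,v)$ stays within a distance of $\R\times\Sigma$ that tends to $0$, uniformly in $t$, as $v\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\delta$ so small that Proposition \ref{prop:loc} applies and $M_k\delta\leq\eta/2$. The flow of $X_0$ takes the point $(x,y)=(0,\delta)$ to $(\delta,0)$ in some time $c>0$. It does so along an arc of $\Sigma$ that meets the square $[0,\delta]^2$ only at its endpoints, where it is transverse to the sides. So for small $\e$ and $E\geq0$, the trajectory leaving the face $\{w=\delta\}$ at time $t$ with energy $E$ first comes back to $B$ through the face $\{x=\delta\}$. Its time $t'$ and energy $E'$ on arrival are smooth functions of $(\e,t,E)$, up to $E=0$.

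If $E=0$ then $E'=0$, because $\R\times\Sigma$ is invariant. If $\e=0$ then $E'=E$, and if $\e=E=0$ then $t'=t+c$. Hence
$$t'=t+c+A_1,\qquad E'=Ee^{-\lambda_\e A_2},$$
where $A=(A_1,A_2)$ is smooth in $(\e,t,E)$, periodic in $t$, and vanishes for $\e=E=0$. In the coordinates $(t,v)$, this transition from $\Sout$ to $\Sin$ is
$$\Pext(t,v)=(t+c,v)+A .$$
Since $\pa_v=-\lambda_\e E\pa_E$, the function $A$ and its derivatives in $(t,v)$ up to order $k$ are $O(|\e|+e^{-\lambda v/2})$.

The first return map is $P=\Pext\circ\Ploc$. It is an embedding, being the return map of a flow to a transversal, and
$$P-\Lambda_c=(\Ploc-\Lambda_0)+A\circ\Ploc .$$
The derivatives of $\Ploc$ of orders $1$ to $k$ are bounded, so (1) holds for $\e_2$ small and $v_*$ large.

For (2), let $\alpha$ be a primitive of $\omega$ on $\R^2$. The vector field $\pa_t+X_\e$ on $\T\times\R^2$ lies in the kernel of $d(\alpha-H_\e\,dt)$. By Stokes' formula, the Poincar\'e--Cartan form $\alpha-H_\e\,dt$ therefore has the same integral on a loop in the section and on its image under $P$. The projections of both loops to the plane lie in the arc $\{x=\delta\}$, so $\alpha$ contributes nothing. As $H_\e=E$ on the section, this gives (2).

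For (3), note that $\min(x,w)\leq\delta e^{-\lambda_\e(v-1)/2}$ during the passage through $B$. Outside $B$, the trajectory stays $O(E)$-close to one contained in $\R\times\Sigma$.
\end{proof}

\section{Applying the Invariant Curve Theorem}\label{sec:5}

We use Moser's theorem \cite{Mo} in its standard form with a measure estimate. This form is due to P\"oschel \cite{Po} for flows; see Shang \cite{Sha} for maps. A map $\psi$ of an annulus with coordinates $(t,I)$ is \emph{exact symplectic} if $\psi^*(I\,dt)-I\,dt$ is exact.

\begin{theo}[Invariant Curve Theorem]\label{theo:kam}
Let $\tau>2$ and $\psi_0(t,I)=(t+\ell(I),I)$, where $\ell$ is real analytic near $[1,2]$ and $\ell'$ does not vanish. There are $k\geq1$ and $\eta_0>0$ with the following property. If $\psi:\T\times[1,2]\to\T\times\R$ is a smooth exact symplectic embedding with $\|\psi-\psi_0\|_{C^k}<\eta_0$, then a set of positive measure in $\T\times\,]1,2[$ is covered by smooth $\psi$-invariant graphs over $\T$, on each of which $\psi$ is smoothly conjugate to a Diophantine rotation of exponent $\tau$.
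\end{theo}

We take $\ell(I)=-\lambda^{-1}\ln I$, which fixes $k$ and $\eta_0$. We then apply Proposition \ref{prop:return} with this $k$ and with a small $\eta$, chosen below. For a large integer $n$, we rescale the energy by setting
$$v=n-c-\lambda_\e^{-1}\ln I,\qquad I\in[1,2].$$
Write $P-\Lambda_c=(p_1,p_2)$. In the coordinates $(t,I)\in\T\times[1,2]$ the integer $n$ drops out of the twist, and $P$ becomes
$$\psi(t,I)=\bigl(t-\lambda_\e^{-1}\ln I+p_1,\ Ie^{-\lambda_\e p_2}\bigr).$$
The derivatives of $I\mapsto v$ are bounded in terms of $\lambda$ alone. So for $\eta\leq1$, Proposition \ref{prop:return}(1) gives
$$\|\psi-\psi_0\|_{C^k}\leq C(\eta+|\lambda_\e-\lambda|),$$
where $C$ depends only on $k$ and $\lambda$. We choose $\eta$, and then $\e_0\leq\e_2$, so that the right hand side is less than $\eta_0$ for $|\e|<\e_0$. As $I$ is a constant multiple of $E$, the map $\psi$ is exact symplectic by Proposition \ref{prop:return}(2).

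Theorem \ref{theo:kam} thus applies to $\psi$. Lifting its invariant graphs and their conjugacies to $\Sin\subset\R\times\R^2$, we obtain the following.

\begin{prop}\label{prop:curves}
Let $|\e|<\e_0$ and let $n$ be large. A set of positive measure in $\Sin\cap\{v=n+O(1)\}$ is covered by smoothly embedded curves $\gamma(s)=(t(s),z(s))$, $s\in\R$, contained in this strip and such that
\begin{equation}\label{eq:gamma}
t(s+1)=t(s)+1,\qquad z(s+1)=z(s),\qquad P(\gamma(s))=\gamma(s+\beta).
\end{equation}
Here $\beta=\beta(\gamma)$ is a real number, Diophantine of exponent $\tau$.
\end{prop}

The number $\beta$ is the mean return time along $\gamma$, so $\beta=n+O(1)$. In particular we may assume that $\beta>1$.

\section{Invariant circles for $f_\e$}\label{sec:6}

We pass from the section to the plane with the map
$$\pi:\Sin\to\R^2,\qquad \pi(t,z)=\phi_\e^{0,t}(z).$$
It is a local diffeomorphism, because $\Sin$ is transverse to the trajectories. Two points have the same image exactly when they lie on the same trajectory. Given a curve $\gamma$ as in Proposition \ref{prop:curves}, we set
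$$g=\pi\circ\gamma,\qquad \Gamma=g(\R).$$

\begin{prop}\label{prop:circle}
The map $g$ induces a smooth embedding of $\R/\beta\Z$ in $\R^2$, and $f_\e(g(s))=g(s-1)$. Thus $\Gamma$ is a smooth invariant simple closed curve, on which $f_\e$ is smoothly conjugate to the rotation by $1/\beta$.
\end{prop}

\begin{proof}
The map $g$ is an immersion. Since $P$ is the first return map, \eqref{eq:gamma} shows that the trajectory through $\gamma(s)$ meets $\Sin$ exactly at the points $\gamma(s+j\beta)$, $j\in\Z$. So $g(s)=g(s')$ if and only if $s'-s\in\beta\Z$. By the periodicity of $X_\e$,
$$f_\e(g(s+1))=\phi_\e^{1,0}\circ\phi_\e^{0,t(s)+1}(z(s))=\phi_\e^{1,t(s)+1}(z(s))=\phi_\e^{0,t(s)}(z(s))=g(s).$$
The conjugacy is $u\mapsto g(-\beta u)$, $u\in\T$.
\end{proof}

\begin{lemma}\label{lem:collar}
Let $h>0$ be small. If $n$ is large enough, all the curves $\Gamma$ lie in $U_h$ and are not contractible in it.
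\end{lemma}

\begin{proof}
The arc $L=\{x=\delta,\ 0<y<h/\delta\}$ joins the two boundary components of $U_h$. For small $h$ we have $\R\times L\subset\Sin$, and for large $n$ we have $z(s)\in L$ for all $s$. The planar orbit $\Psi(s,t)=\phi_\e^{t,0}(g(s))$ passes through $z(s)\in U_h$ at time $t(s)$ and never meets $\Sigma$. For large $n$ it never meets $C_h$ either, by Proposition \ref{prop:return}(3) applied to each of its turns. So $\Psi$ maps the cylinder $(\R/\beta\Z)\times\R$ into $U_h$. In particular $\Gamma\subset U_h$.

In this cylinder, the loop $\{t=0\}$ is freely homotopic to the path $s\mapsto(s,t(s))$, $0\leq s\leq\beta$, followed by the vertical segment from $(0,t(\beta))$ to $(0,t(0))$. The map $\Psi$ sends the first path into $L$. It sends the segment to the projection of the trajectory from $\gamma(0)$ to $P(\gamma(0))$, run backwards. This projection leaves $L$ on the side $x<\delta$ and first returns to it from the side $x>\delta$. Hence $\Gamma$ winds exactly once around $U_h$.
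\end{proof}

\section{Proof of Theorem \ref{theo:A}}\label{sec:7}

Let $|\e|<\e_0$, let $U_h$ be a collar, and take $n$ large. By Section \ref{sec:6}, the curves $\Gamma$ are smooth invariant circles in $U_h$.

\subsection{Positive measure}
The curves $\gamma$ cover a set of positive measure in $\Sin$, and $\pi$ is a local diffeomorphism. So the circles $\Gamma$ cover a set of positive measure in $U_h$.

\subsection{Accumulation}
Each $\Gamma$ lies in $U_h$ and separates $\Sigma$ from $C_h$. It therefore meets the segment from any point of $\Sigma$ to a nearest point of $C_h$. As $h\to0$, both $\overline{U_h}$ and $C_h$ tend to $\Sigma$ for the Hausdorff distance, hence so does $\Gamma$.

\subsection{KAM circles}
Let $\kappa$ be a Diophantine constant of $\beta$. For $1\leq p\leq q$,
$$\Bigl|\frac1\beta-\frac pq\Bigr|=\frac p{\beta q}\Bigl|\beta-\frac qp\Bigr|\geq\frac{\kappa\,p^{1-\tau}}{\beta q}\geq\frac{\kappa}{\beta q^{\tau}} .$$
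The other fractions stay at a fixed distance from $1/\beta\in\,]0,1[$. So $1/\beta$ is Diophantine of exponent $\tau$, and $\Gamma$ is a KAM circle by Proposition \ref{prop:circle}. Theorem \ref{theo:A} is proved. \qed

\section{Proof of Theorem \ref{theo:B}}\label{sec:8}

We perturb an integrable map so that a point of period $n$, after one turn, lands exactly on a point of period $n-1$.

\subsection{Construction of the example}
In this section $(x,y)$ are the standard coordinates and $r^2=x^2+y^2$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$, $\chi'>0$ on $]1,\infty[$ and $\chi(\infty)=1$, and set
$$H_0=xy-r^2\chi(r).$$
The levels of $H_0$ are compact, so its flow $\phi^t$ is complete. The set $\{x,y>0,\ H_0>0\}$ is a bounded star-shaped domain. Its boundary $\Sigma$ contains no critical point other than $o$, since $H_0=xy$ for $r\leq1$ and $\pa_rH_0=-r^2\chi'\neq0$ on $\Sigma\cap\{r>1\}$. So $\Sigma$ is a separatrix, and its collars lie in $\Delta_\Sigma$.

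Let $p(h)=(1/2,2h)$, so that $p(h)\in C_h$ for small $h>0$. The orbit $C_h$ spends the time $-\ln(4h)$ in the square $[0,1/2]^2$, and the time it spends outside is smooth in $h$ up to $h=0$. Its period is thus $T(h)=-\ln h+T_1(h)$, with $T_1$ smooth near $0$. It follows that
$$\nu(h)=\frac1{T'(h)}=\frac h{hT_1'(h)-1}$$
extends smoothly across $h=0$, with $\nu(0)=0$.

For small $h_0$, the map $(s,h)\mapsto\phi^s(p(h))$, $|s|<1/2$, $|h|<h_0$, gives coordinates on a flow box $D$ in which $\omega=dh\wedge ds$. Let $\zeta$ be a smooth function, compactly supported in $D$ and equal to $1$ near $p(0)$. Let $\varphi$ be the time-one map of the Hamiltonian
$$G=\zeta\,s\,\nu(h),\qquad\text{and set}\quad f=\varphi\circ\phi^1 .$$
Since $G$ vanishes on $\Sigma$, the map $f$ preserves $\Sigma$, and $f=\phi^1$ near $o$. Parametrize $\Sigma\smallsetminus\{o\}$ by the time $s\in\R$. There $\phi^1$ adds $1$ to $s$, while $\varphi$ moves points by less than $1$. So $f$ strictly increases $s$, and $\Sigma$ is a separatrix of $f$.

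\subsection{End of the proof}
Near $p(0)$ the equations of $G$ are $\dot s=s\nu'(h)$ and $\dot h=-\nu(h)$. They preserve $\{s=0,\ h>0\}$, where they give $\frac d{dt}T(h)=-1$. For large integers $n$, define $h_n$ by $T(h_n)=n$ and put $z_n=p(h_n)$. Then $z_n\to p(0)\in\Sigma$, and there is $N$ such that $\varphi(z_n)=z_{n-1}$ for all $n>N$.

The orbit $C_{h_n}$ has period $n$ and meets $D$ only in $\{\phi^s(z_n):|s|<1/2\}$. Hence $\phi^j(z_n)\notin D$ for $0<j<n$, and
$$f^n(z_n)=\varphi(\phi^n(z_n))=\varphi(z_n)=z_{n-1}\qquad(n>N).$$
The forward orbit of every $z_n$, $n>N$, therefore contains $z_N$. This shows that $\Sigma$ is Lyapunov unstable.

Let $W=\Sigma\cup U_{h_N}$, and suppose that $\Gamma\subset U_{h_N}$ is a non-contractible invariant simple closed curve. The closed disk bounded by $\Gamma$ is an invariant compact subset of $\Delta_\Sigma$. It contains $z_N$, hence every $z_n$ with $n>N$. This is impossible, since $z_n\to p(0)\in\Sigma$. \qed

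\appendix

\section{A form of Gronwall's inequality}

\begin{lemma}\label{lem:gronwall}
Let $V_\sigma$, $0\leq\sigma\leq1$, be a smooth family of vector fields defined near the strip $Z=\R\times[v_0-1,v_0+1]$. Assume that $|D^jV_\sigma|\leq m(\sigma)$ on $Z$ for $0\leq j\leq k$, where $m$ is continuous and $\mu=\int_0^1m<1$. Then, for $p\in\R\times\{v_0\}$, the solution of $\frac d{d\sigma}\Phi_\sigma=V_\sigma(\Phi_\sigma)$, $\Phi_0(p)=p$, stays in the interior of $Z$ for $0\leq\sigma\leq1$, and
$$|D^j(\Phi_1-{\rm id})(p)|\leq C\mu\qquad(0\leq j\leq k),$$
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
As long as the solution is in $Z$, we have $|\Phi_\sigma(p)-p|\leq\mu<1$. This proves the first assertion and the case $j=0$. For $j\geq1$, the derivative $J_j=D^j\Phi_\sigma(p)$ satisfies
$$\frac d{d\sigma}J_j=DV_\sigma\cdot J_j+Q_j ,$$
where $Q_1=0$ and $Q_j$ is a universal sum of terms $D^iV_\sigma(J_{l_1},\dots,J_{l_i})$ with $2\leq i\leq j$ and $l_1,\dots,l_i<j$. If $J_1,\dots,J_{j-1}$ are bounded by constants depending only on $k$, then $|\frac d{d\sigma}J_j|\leq m(\sigma)(|J_j|+C')$, and Gronwall's inequality gives a bound of the same kind for $J_j$. By induction, $|\frac d{d\sigma}J_j|\leq Cm(\sigma)$ for all $j\leq k$. Integrating over $[0,1]$ gives the estimate.
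\end{proof}

\end{document}
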